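\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}
\usepackage{mathtools}
\usepackage{dsfont}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\one}{\mathds{1}}
\newcommand{\R}{\mathds{R}}
\newcommand{\N}{\mathds{N}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\ud}{\mathrm{d}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\begin{document}

\title[Monotone limits of strong Feller semigroups]{A short proof of the monotone convergence theorem for strong Feller semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	Budde, Dobrick, Gl\"uck and Kunze proved that a monotone limit of sub Markovian strong Feller semigroups on a Polish space is strong Feller as soon as its resolvent maps $\one$ to a continuous function. We derive their theorem from a single estimate and Dini's theorem.

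	The argument treats increasing and decreasing sequences at once, and it applies to all uniformly bounded sequences of positive strong Feller semigroups that are monotone, whether sub Markovian or not.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Monotone limits of semigroups}

Transition semigroups are often constructed by monotone approximation, a method that goes back at least to Kato \cite{k54}. For an elliptic operator with unbounded coefficients on $\R^d$, for instance, one solves the Dirichlet problem on larger and larger balls, and the maximum principle makes the resolvents increase \cite{mpw02}. The approximating semigroups $T_n$ typically have the \emph{strong Feller property}: they map bounded measurable functions to continuous ones. Their pointwise limit $T$ need not have it.

Budde, Dobrick, Gl\"uck and Kunze showed that one function decides the matter. Suppose that the $T_n$ are sub Markovian and strong Feller and that their Laplace transforms $R_n$ form a monotone sequence with limit $R$. If $R(\lambda)\one$ is continuous for some $\lambda>0$, then $T$ is strong Feller \cite[Thm.~4.3]{bdgk}.

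\subsection*{Contributions}

We prove this result, as Theorem~\ref{t.main}, by approximating $T(t)f$ with explicit continuous functions. In the factorization $T(t)f=T(s)T(t-s)f$ we replace the first factor by $T_n(s)$ and integrate over $s$. For sub Markovian semigroups and $\abs{f}\le\one$ this gives
\[
	\abs[\bigg]{\frac{1-e^{-\lambda t}}{\lambda}\,T(t)f-\int_0^t e^{-\lambda s}\,T_n(s)T(t-s)f\,\ud s}
	\le \abs[\big]{R(\lambda)\one-R_n(\lambda)\one}.
\]
The integral is a continuous function, and by Dini's theorem the right-hand side tends to zero uniformly on compact sets. Hence $T(t)f$ is continuous.

Everything else in this note serves to construct $T$, so that no result of \cite{bdgk} is needed. Besides basic measure theory and Dini's theorem, we use only the Post--Widder inversion formula.

\subsection*{Related literature}

The only earlier proof that we know is the one in \cite{bdgk}, which its authors trace to an argument of Schilling \cite{sch98}. It first reduces the problem to the functions $T(t)\one$ by a lemma based on semicontinuity. It then assumes a discontinuity at a point $x_0$, moves to a time at which the decreasing function $t\mapsto T(t)\one(x_0)$ is continuous, spreads the jump over a time interval, and reaches a contradiction through Fatou's lemma. The estimate above replaces all of these steps. As it does not use monotonicity in time, the sub Markovian assumption can be weakened to a uniform bound.

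Two ingredients of our proof are borrowed. The passage from resolvents to semigroups in Lemma~\ref{l.domination} is the argument of \cite[Thm.~3.2]{bdgk}, shortened by means of the strong Feller property. Exchanging the first factor of $T(s)T(t-s)$ for a strong Feller operator is a classical device for killed processes; see Chung \cite{chung} and, for extensions, Chen and Kuwae \cite{ck09}. In that setting one lets $s\to0$ and controls the error by the probability of being killed before time $s$. Here we integrate over $s$ instead, which turns the error into a difference of resolvents.

\subsection*{Organization of the article}

Section~\ref{sec.prelim} fixes the terminology and recalls three standard facts. The limit semigroup is constructed in Section~\ref{sec.limit}, and its strong Feller property is proved in Section~\ref{sec.strong-feller}.

\section{Preliminaries on kernel operators and semigroups}
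\label{sec.prelim}

Let $E$ be a Polish space. We write $B_b(E)$ for the space of bounded real Borel functions on $E$ with the supremum norm, and $C_b(E)$ for the continuous functions in it. Inequalities, limits and integrals of functions are meant pointwise. For linear operators on $B_b(E)$, the relation $K\le L$ means that $Kf\le Lf$ whenever $f\ge0$. A \emph{positive kernel operator} is a bounded operator on $B_b(E)$ of the form $Kf(x)=\int_E f(y)\,k(x,\ud y)$, where each $k(x,\cdot)$ is a finite positive Borel measure.

By a \emph{semigroup} we always mean a norm bounded family $T=(T(t))_{t>0}$ of positive kernel operators such that
\begin{enumerate}[(i)]
	\item $T(t+s)=T(t)T(s)$ for all $t,s>0$;
	\item for each $f\in B_b(E)$, the function $(t,x)\mapsto T(t)f(x)$ is Borel measurable.
\end{enumerate}
No continuity in time is required. The semigroup is \emph{sub Markovian} if $\norm{T(t)}\le1$ for all $t>0$, and \emph{strong Feller} if $T(t)B_b(E)\subseteq C_b(E)$ for all $t>0$. Its \emph{pseudo-resolvent} consists of the positive operators
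\[
	R(\lambda)f\coloneqq\int_0^\infty e^{-\lambda s}\,T(s)f\,\ud s\qquad(\lambda>0).
\]

We use the following standard facts. First, let $D$ be a linear operator on $B_b(E)$ with $D\ge0$ or $D\le0$. Applying $D$ to $-\norm{g}\one\le g\le\norm{g}\one$ gives
\begin{equation}\label{eq.sign}
	\abs{Dg}\le\norm{g}\,\abs{D\one}\qquad(g\in B_b(E)).
\end{equation}

Second, let $(s,y)\mapsto g_s(y)$ be a bounded Borel function on $(0,\infty)\times E$. Then $s\mapsto T(s)g_s(x)$ is measurable for every $x$; this is clear for indicators of measurable rectangles and extends by a monotone class argument. If $T$ is strong Feller, dominated convergence along sequences $x_j\to x$ shows that
\begin{equation}\label{eq.cont}
	\int_0^\infty e^{-\lambda s}\,T(s)g_s\,\ud s\in C_b(E)\qquad(\lambda>0).
\end{equation}
In particular, $R(\lambda)\one$ is then continuous.

Third, the Post--Widder formula \cite[Thm.~1.7.7]{abhn} states that every bounded measurable function $\varphi\colon(0,\infty)\to\R$ satisfies
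\[
	\varphi(t)=\lim_{k\to\infty}\Big(\frac kt\Big)^{k+1}\int_0^\infty\frac{s^k}{k!}\,e^{-ks/t}\varphi(s)\,\ud s
	\quad\text{for almost all }t>0.
\]
By induction, Fubini's theorem and the semigroup law give $R(\lambda)^{k+1}f=\int_0^\infty\frac{s^k}{k!}e^{-\lambda s}\,T(s)f\,\ud s$. So for each fixed $f\in B_b(E)$ and $x\in E$,
\begin{equation}\label{eq.euler}
	T(t)f(x)=\lim_{k\to\infty}\Big(\frac ktR\Big(\frac kt\Big)\Big)^{k+1}f(x)
	\quad\text{for almost all }t>0.
\end{equation}

\section{Existence of the limit semigroup}
\label{sec.limit}

Monotonicity will be assumed for the pseudo-resolvents only, so we begin by transferring it to the semigroups.

\begin{lem}\label{l.domination}
	Let $S$ and $T$ be strong Feller semigroups whose pseudo-resolvents satisfy $R_S(\lambda)\le R_T(\lambda)$ for all $\lambda>0$. Then $S(t)\le T(t)$ for all $t>0$.
\end{lem}

\begin{proof}
	Inequalities between positive operators can be multiplied. Hence \eqref{eq.euler} shows that, for each Borel set $A$ and each $x\in E$, the inequality
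	\[
		S(t)\one_A(x)\le T(t)\one_A(x)
	\]
	holds for almost all $t$. Outside one null set $N$ of times, it therefore holds for all $x$ in a countable dense set and all $A$ in a countable algebra $\cA$ that generates the Borel sets. For $t\notin N$ it extends to all $x\in E$ by continuity, and then from $\cA$ to all Borel sets by the monotone class theorem. Thus $S(t)\le T(t)$ for $t\notin N$.

	Given any $t>0$, choose $s\in(0,t)$ outside the null set $N\cup(t-N)$. Then $S(t)=S(s)S(t-s)\le T(s)T(t-s)=T(t)$.
\end{proof}

\begin{thm}\label{t.limit}
	Let $T_n$, $n\in\N$, be strong Feller semigroups with pseudo-resolvents $R_n$ and with $\norm{T_n(t)}\le M$ for all $n$ and $t$. Suppose that the sequence $(R_n(\lambda))_n$ is increasing for all $\lambda>0$, or decreasing for all $\lambda>0$. Then
	\[
		T(t)f\coloneqq\lim_{n\to\infty}T_n(t)f\qquad(t>0,\ f\in B_b(E))
	\]
	exists and defines a semigroup with $\norm{T(t)}\le M$. Its pseudo-resolvent is given by $R(\lambda)f=\lim_nR_n(\lambda)f$. The operators $T(t)-T_n(t)$ are all positive in the increasing case and all negative in the decreasing case, and
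	\begin{equation}\label{eq.difference}
		\abs{T(t)g-T_n(t)g}\le\norm{g}\,\abs{T(t)\one-T_n(t)\one}\qquad(g\in B_b(E)).
	\end{equation}
\end{thm}

\begin{proof}
	By Lemma~\ref{l.domination}, the bounded sequence $(T_n(t)f)_n$ is monotone for $f\ge0$. So the limit exists for all $f$ and is jointly measurable in $(t,x)$. It defines positive operators $T(t)$ of norm at most $M$, and $T(t)-T_n(t)$ has the stated sign. Now \eqref{eq.sign} gives \eqref{eq.difference}.

	Taking $g=\one_A$ in \eqref{eq.difference}, we see that $A\mapsto T(t)\one_A(x)$ is a uniform limit of finite measures, hence a measure. As simple functions are dense in $B_b(E)$, it follows that $T(t)$ is a kernel operator. Taking $g=T_n(s)f$, we see that $T(t)T_n(s)f-T_n(t+s)f\to0$. By dominated convergence this means that $T(t)T(s)f=T(t+s)f$. Dominated convergence also gives the formula for $R(\lambda)$.
\end{proof}

\section{The strong Feller property of the limit}
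\label{sec.strong-feller}

For $M=1$, the following assumptions are exactly those of \cite[Hyp.~4.1]{bdgk}.

\begin{hyp}\label{h.main}
	Let $T_n$, $n\in\N$, be semigroups with $\norm{T_n(t)}\le M$ for all $n$ and $t$. Their pseudo-resolvents $R_n(\lambda)$ increase in $n$ for all $\lambda>0$, or decrease in $n$ for all $\lambda>0$. In addition:
	\begin{enumerate}[(A)]
		\item each $T_n$ is strong Feller;
		\item $R(\lambda)\one$ is continuous for some $\lambda>0$, where $R$ is the pseudo-resolvent of the limit semigroup $T$ from Theorem~\ref{t.limit}.
	\end{enumerate}
\end{hyp}

\begin{thm}\label{t.main}
	Under Hypothesis~\ref{h.main}, the semigroup $T$ is strong Feller.
\end{thm}

\begin{proof}
	Fix $t>0$ and $f\in B_b(E)$, take $\lambda$ as in~(B), and put
	\[
		c\coloneqq\int_0^te^{-\lambda s}\,\ud s>0,
		\qquad
		h_n\coloneqq\int_0^te^{-\lambda s}\,T_n(s)T(t-s)f\,\ud s.
	\]
	By (A) and \eqref{eq.cont}, the functions $h_n$ and $R_n(\lambda)\one$ are continuous. Since $T(t)f=T(s)T(t-s)f$ for $0<s<t$, inequality \eqref{eq.difference} yields
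	\begin{equation}\label{eq.key}
	\begin{aligned}
		\abs{c\,T(t)f-h_n}
		&=\abs[\bigg]{\int_0^te^{-\lambda s}\big(T(s)-T_n(s)\big)T(t-s)f\,\ud s}\\
		&\le M\norm{f}\int_0^\infty e^{-\lambda s}\,\abs{T(s)\one-T_n(s)\one}\,\ud s\\
		&=M\norm{f}\,\abs{R(\lambda)\one-R_n(\lambda)\one},
	\end{aligned}
	\end{equation}
	where the last step holds because the sign of $T(s)-T_n(s)$ does not depend on $s$. The right-hand side is continuous by~(B) and decreases to $0$ as $n\to\infty$. By Dini's theorem, $h_n\to c\,T(t)f$ uniformly on compact sets. So $T(t)f$ is continuous on every compact set, and hence on the metrizable space $E$.
\end{proof}

\begin{rem}
	Condition~(B) is also necessary, by \eqref{eq.cont}, and it can fail \cite[Ex.~5.2]{bdgk}. Estimate \eqref{eq.key} does not depend on~(B), and it bounds the discontinuities of $T(t)f$ in that case. Write $\omega_x(u)\coloneqq\limsup_{y\to x}\abs{u(y)-u(x)}$ and $r_n\coloneqq\abs{R(\lambda)\one-R_n(\lambda)\one}$. As $h_n$ and $R_n(\lambda)\one$ are continuous, \eqref{eq.key} gives
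	\[
		c\,\omega_x(T(t)f)=\omega_x(c\,T(t)f-h_n)\le M\norm{f}\,\big(2r_n(x)+\omega_x(R(\lambda)\one)\big).
	\]
	Letting $n\to\infty$, we find that in the situation of Theorem~\ref{t.limit}
	\[
		\omega_x(T(t)f)\le\frac{\lambda M\norm{f}}{1-e^{-\lambda t}}\;\omega_x(R(\lambda)\one)
	\]
	for all $t,\lambda>0$, $x\in E$ and $f\in B_b(E)$.
\end{rem}

\end{document}
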